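\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]
\newtheorem*{sg}{Sylvester-Gallai Theorem}
\newtheorem*{bvy}{Birkhoff-Veblen-Young Theorem}

\newcommand{\con}{/}
\newcommand{\eps}{\varepsilon}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bF}{\mathbb{F}}
\DeclareMathOperator{\si}{si}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\AG}{AG}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\GF}{GF}

\begin{document}

\title[Unavoidable Flats and Exponential Density]{Unavoidable Flats in Matroids of at Most Exponential Density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for any positive integers $k$ and $\ell$, a simple matroid with sufficiently large rank $r$ and at most $\ell^r$ points has a rank-$k$ flat that is independent or is a projective or affine geometry over a finite field. It suffices that the matroid be covered by $\ell^r$ flats of rank at most $r/k$. This extends the known results for matroids representable over a finite field and for matroids with an excluded uniform minor. We also determine, asymptotically in the exponent, the density below which the order of the field can be bounded by a given prime power.
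\end{abstract}

\maketitle

\sloppy

\section{Introduction}

The study of unavoidable flats begins with Gallai's answer~\cite{Gallai} to a question of Sylvester.

\begin{sg}
In a real-representable matroid of rank three, some line has exactly two points.
\end{sg}

Over a finite field, independent flats can be avoided, but only at the cost of introducing projective or affine geometries. This was shown by Geelen and Kroeker~\cite{GK} for prime fields, and by Geelen, Kroeker and Nelson~\cite{GKN} in general; see also~\cite{Kroeker}.

\begin{theorem}[\cite{GKN}]\label{gkn}
Let $\bF$ be a finite field and let $k\ge 1$. Every simple $\bF$-representable matroid of sufficiently large rank has a rank-$k$ flat that is independent or is a projective or affine geometry over a subfield of $\bF$.
\end{theorem}

The strongest earlier result of this kind that we know of is due to Ge~\cite{Ge}. He proved that every simple matroid of sufficiently large rank that excludes a fixed uniform minor has a rank-$k$ flat that is independent or is a projective or affine geometry over some finite field. His proof reduces to Theorem~\ref{gkn} using results of Geelen and Nelson on projective geometries in minor-closed classes.

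All of these hypotheses limit the density of the matroid. For an integer $a\ge1$, let $\tau_a(M)$ be the least number of sets of rank at most $a$ that cover $E(M)$; thus $\tau_1(M)$ is the number of points of $M$. Geelen and Kabell~\cite{GKa} showed that, for $b>a$, a matroid $M$ of rank $r\ge a$ with no $U_{a+1,b}$-minor has $\tau_a(M)\le\binom{b-1}{a}^{r-a}$; see also~\cite[Section~2]{GN}. In this paper we show that an exponential bound of this type is all that is needed.

\begin{theorem}\label{unavoidable}
For all integers $k,\ell\ge 1$ there is an integer $N_\ell(k)$ with the following property. Let $M$ be a simple matroid of rank $r\ge N_\ell(k)$ that has at most $\ell^r$ points or, more generally, is covered by at most $\ell^r$ flats of rank at most $r/k$. Then $M$ has a rank-$k$ flat that is independent or is a projective or affine geometry over a finite field.
\end{theorem}

By Geelen and Kabell's bound, Theorem~\ref{unavoidable} implies Ge's theorem. It is considerably more general, since its hypothesis excludes no minor at all.

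The bound $\ell^r$ cannot be relaxed to $r^{r/(k-2)}$ when $k\ge4$. To see this, let $p$ be a large prime, let $r=p^{k-2}$, and let $v=(p^k-1)/(p-1)$. Keep each point of $\PG(r-1,p)$ independently with probability $\frac12$. Since $2p^{rk}e^{-v/18}<1$, the Chernoff bound gives an outcome in which every rank-$k$ flat of $\PG(r-1,p)$ keeps between $v/3$ and $2v/3$ points. The resulting matroid has rank $r$ and at most $p^r=r^{r/(k-2)}$ points. Its rank-$k$ flats are too large to be independent and too small to be geometries over $\GF(p)$, and rank-$k$ geometries over other fields are not $\GF(p)$-representable.

Theorem~\ref{unavoidable} follows from a more precise statement. Nelson and Norin~\cite{NN} proved that, among the simple rank-$r$ matroids with no independent flat of rank $t+1$, a direct sum of $t$ binary projective geometries has the fewest points. Ge~\cite{Ge} adapted their proof to show that all of these matroids satisfy $\tau_a(M)\ge 2^{r/t-a}$. Our main result says that only geometries over small fields prevent us from increasing the base~$2$.

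\begin{theorem}\label{main}
For all integers $q\ge2$ and $k,t\ge1$ and every real $\eps>0$, there is an integer $N$ with the following property. If $M$ is a simple matroid of rank $r\ge N$ and
$$\tau_a(M)\le q^{(1/t-\eps)r-a}$$
for some integer $a\ge1$, then either
\begin{itemize}
\item[(i)] $M$ has an independent flat of rank $t+1$, or
\item[(ii)] for some prime power $q_0<q$, there is a flat $F$ of $M$ such that $M|F\cong\AG(k-1,q_0)$ or $M|F\cong\PG(k-1,q_0)$.
\end{itemize}
\end{theorem}

To obtain Theorem~\ref{unavoidable} for $k\ge2$, take $t=k-1$, $\eps=\frac1{2k(k-1)}$, $a=\lfloor r/k\rfloor$ and $q>\ell^{1/\eps}$; the case $k=1$ is trivial.

When $q$ is a prime power and $k\ge3$, the exponent in Theorem~\ref{main} is asymptotically best possible for every $t$ and throughout the range $1\le a\le r/t$. Indeed, the direct sum of $t$ copies of $\PG(r/t-1,q)$ satisfies neither outcome and has $\tau_a<2tq^{r/t-a}$. For fixed $q$, $k$ and $t$, our proof gives an $N$ that is polynomial in $1/\eps$. We do not know whether the error term $\eps r$ can be replaced by a constant.

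Both corollaries in~\cite{GK} extend to this setting. The first is immediate, since projective and affine geometries of rank at least three have girth at most four.

\begin{corollary}
For all $k,\ell\ge1$, every matroid with sufficiently large rank $r$, girth at least five, and at most $\ell^r$ elements has a rank-$k$ independent flat.
\end{corollary}

\begin{corollary}\label{ramsey}
For all $c,k,\ell\ge1$, if $M$ is a simple matroid with sufficiently large rank $r$ and at most $\ell^r$ points, then every $c$-colouring of $E(M)$ has a monochromatic rank-$k$ flat.
\end{corollary}

For Corollary~\ref{ramsey}, let $t=ck$, $\eps=\frac1{2t}$ and $q=\ell^{2t}+1$. By the Ramsey theorems for projective and affine geometries~\cite{GLR,HJ}, there is a $k'$ such that every $c$-coloured rank-$k'$ geometry over a field of order less than $q$ has a monochromatic rank-$k$ flat. Now apply Theorem~\ref{main} with $k'$ in place of $k$.

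Bhattacharyya, Dvir, Saraf and Shpilka~\cite{BDSS} showed that a $\GF(p)$-representable matroid of large rank $r$ needs $p^{\Omega(r)}$ points in order to avoid two-point lines. A rank-$4$ geometry over $\GF(q_0)$ has a $\PG(2,q_0)$-minor, so it is representable only in the characteristic of $\GF(q_0)$. Hence Theorem~\ref{main}, with $q=p$ and $k=4$, gives the optimal exponent in the following more general form.

\begin{corollary}
Fix a prime $p$ and an integer $t\ge1$. A simple rank-$r$ matroid that is representable over a field of characteristic $p$, and has no independent flat of rank $t+1$, has at least $p^{(1/t-o(1))r}$ points.
\end{corollary}

It is conjectured that the conclusion of Theorem~\ref{unavoidable} also holds for simple matroids of large rank whose lines have bounded length; see~\cite[Conjecture~1.2]{Ge}, where the problem is traced to Geelen. We do not settle that conjecture. Theorem~\ref{unavoidable} shows that, in a family of counterexamples, even the smallest rank-$n$ flats would have to grow faster than every exponential function of $n$.

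\section{Building on Nelson and Norin's Proof}

Nelson and Norin's argument runs as follows. If $S$ is a maximal independent flat in a simple matroid $M$, then each parallel class of $M\con S$ has at least two elements. So, if independent flats have rank at most $t$, we can halve the number of points by contracting at most $t$ elements, and then repeat. We will instead contract the elements of a random basis, one at a time, and follow the parallel class of the last element. We show that this class grows in roughly a $1/t$ fraction of the steps or more. We then show that, when it grows, it almost always grows by a factor of nearly $q$ or more, unless $M$ has a large flat with no $U_{2,q+1}$-minor.

All matroids are finite, and we follow the notation of Oxley~\cite{Oxley}, writing $X+x$ for $X\cup\{x\}$ and $X-x$ for $X\setminus\{x\}$. Throughout this section, $M$ is a simple matroid of rank $r\ge2$. For $x\notin\cl(X)$, let
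$$[x]_X=\cl(X+x)\setminus\cl(X)$$
be the parallel class of $x$ in $M\con X$. For each $X'\subseteq X$, this set is a union of parallel classes of $M\con X'$. Recall that $\cl(A)\cap\cl(B)=\cl(A\cap B)$ whenever $A\cup B$ is independent. Therefore, if $I$, $Y$, $Z$ and $\{x\}$ are disjoint sets with independent union, then
\begin{equation}\label{meet}
[x]_{I\cup Y}\cap[x]_{I\cup Z}=[x]_I.
\end{equation}
For such sets we define
$$\pi_I(x,Y)=\frac{|[x]_I|}{|[x]_{I\cup Y}|},$$
and we write $\pi_I(x,y)$ for $\pi_I(x,\{y\})$. For example, $\pi_I(x,y)$ is always $1$ in a free matroid and is always $1/q$ in $\PG(r-1,q)$. Note that
\begin{equation}\label{product}
\pi_I(x,\{y_1,\ldots,y_j\})=\prod_{i=1}^{j}\pi_{I\cup\{y_1,\ldots,y_{i-1}\}}(x,y_i).
\end{equation}

Let $(b_1,\ldots,b_r)$ be a uniformly random ordered basis of $M$. To {\em sample} a list of elements and sets of prescribed sizes is to read them from fixed disjoint sets of positions in this basis. The distribution does not depend on which positions are used. The number of bases containing an independent set depends only on its closure, so we have the following property.
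\begin{itemize}
\item[$(*)$] Two outcomes of a sample are equally likely if their unions have the same closure.
\end{itemize}
In particular, suppose that we sample an element $x$ and some sets with union $X$, and we condition on those sets and on $[x]_X$. Then $x$ is uniformly distributed on $[x]_X$.

A {\em height} is an integer $h\in\{0,\ldots,r-2\}$. We let $\pi_h$ denote the random variable $\pi_I(x,y)$, where $I$, $x$ and $y$ are sampled with $|I|=h$. Our first lemma relates these variables to covers. As in Ge's covering argument~\cite{Ge}, the point is that a set loses rank whenever two of its elements become parallel.

\begin{lemma}\label{cover}
For all integers $q\ge2$ and $a\ge1$,
$$\sum_{h=0}^{r-2}\bE\left[\log_q\min(q,1/\pi_h)\right]\le a+\log_q\tau_a(M).$$
\end{lemma}

\begin{proof}
Condition on $b_1,\ldots,b_{r-1}$, and let $I_h=\{b_1,\ldots,b_h\}$. Then $b_r$ is uniformly distributed on $D=E(M)\setminus\cl(I_{r-1})$. For $x\in D$ and each height $h$, let $p_h(x)=\pi_{I_h}(x,b_{h+1})$. By~\eqref{product}, we have $\prod_hp_h(x)=1/|D|$.

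Consider a set $A\subseteq D$ of rank at most $a$. Let $H$ be the set of heights $h$ such that some two elements of $A$ are parallel in $M\con I_{h+1}$ but not in $M\con I_h$. If $h\in H$, then $b_{h+1}\in\cl(I_h\cup A)$, so $A$ has smaller rank in $M\con I_{h+1}$ than in $M\con I_h$. Thus $|H|\le a$.

We claim that, for $0\le j\le r-1$ and each parallel class $P\subseteq D$ of $M\con I_j$,
$$\sum_{x\in A\cap P}\ \prod_{h\in H,\,h<j}p_h(x)\le1.$$
This holds for $j=0$ because $M$ is simple. Suppose that it holds for $j$, and partition a class $P$ of $M\con I_{j+1}$ into classes $P'$ of $M\con I_j$. If $j\notin H$, then $A$ meets at most one of these classes, and the bound follows. If $j\in H$, then the sum for $P$ is at most $\sum_{P'}|P'|/|P|=1$. This proves the claim.

Let $g(x)=\prod_h\min(q,1/p_h(x))$. The claim, with $j=r-1$, gives
$$\sum_{x\in A}\frac{g(x)}{|D|}=\sum_{x\in A}\prod_h\min(qp_h(x),1)\le q^{|H|}\sum_{x\in A}\prod_{h\in H}p_h(x)\le q^a.$$
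Summing over a cover of $D$ shows that the mean of $g$ on $D$ is at most $q^a\tau_a(M)$. By Jensen's inequality, the mean of $\log_qg$ is at most $a+\log_q\tau_a(M)$. Now average over $b_1,\ldots,b_{r-1}$.
\end{proof}

Next we show that, at most heights, a few further contractions hardly change $\pi_I(x,y)$. This is an energy-increment argument of the kind familiar from proofs of Szemer\'edi's Regularity Lemma. Let $e_h=\bE[\pi_h]$, and note that $0\le e_h\le1$.

\begin{lemma}\label{energy}
If $I$, $x$, $y$ and $z$ are sampled with $|I|=h\le r-3$, then
$$\bE\left[(\pi_I(x,y)-\pi_{I+z}(x,y))^2\right]\le e_h-e_{h+1}.$$
\end{lemma}

\begin{proof}
Condition on $I$, $y$, $z$ and $T=[x]_{I+y+z}$, and let $\mu$ be the uniform probability measure on $T$. Let $R$ range over the parallel classes of $M\con(I+z)$ in $T$, and let $C$ range over those of $M\con(I+y)$. If $x\in R\cap C$, then $[x]_I=R\cap C$ by~\eqref{meet}, so $\pi_I(x,y)=\mu(R\cap C)/\mu(C)$ and $\pi_{I+z}(x,y)=\mu(R)$. Since $\mu(R\cap C)\le\mu(C)$, the conditional expectation of the squared difference is at most
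$$\sum_{R,C}\mu(C)\left(\frac{\mu(R\cap C)}{\mu(C)}-\mu(R)\right)^2=\sum_{R,C}\frac{\mu(R\cap C)^2}{\mu(C)}-\sum_R\mu(R)^2.$$
The right side is the conditional expectation of $\pi_I(x,y)-\pi_{I+z}(x,y)$.
\end{proof}

For $\eta>0$, we call a triple $(I,x,Y)$ {\em $\eta$-stable} if
$$|\pi_{I\cup Z}(x,y)-\pi_I(x,y)|\le\eta\quad\text{for all $y\in Y$ and $Z\subseteq Y-y$.}$$
This property is preserved when $Y$ is replaced by a subset. A height $h$ is {\em $(n,\eta)$-stable} if $h+n+1\le r$ and a triple $(I,x,Y)$, sampled with $|I|=h$ and $|Y|=n$, is $\eta$-stable with probability at least $1-\eta$.

\begin{lemma}\label{stable}
For every integer $n\ge1$ and real $\eta>0$, all but at most $n+n^52^n\eta^{-3}$ heights are $(n,\eta)$-stable.
\end{lemma}

\begin{proof}
By Lemma~\ref{energy}, the sequence $(e_h)$ is non-increasing. Let $h\le r-n-1$, and sample $(I,x,Y)$ as above. If this triple is not $\eta$-stable, then there are distinct $y,z\in Y$ and a set $Z\subseteq Y\setminus\{y,z\}$ with
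$$|\pi_{I\cup Z}(x,y)-\pi_{(I\cup Z)+z}(x,y)|>\eta/n.$$
There are at most $n^22^n$ choices for the positions of $y$, $z$ and $Z$. By Lemma~\ref{energy} and Markov's inequality, the triple fails to be $\eta$-stable with probability at most $n^42^n\eta^{-2}(e_h-e_{h+n-1})$. So, if $h$ is not $(n,\eta)$-stable, then $e_h-e_{h+n-1}>\eta^3n^{-4}2^{-n}$. The result follows, since these differences sum to at most $n$.
\end{proof}

We now use the absence of independent flats. The constants in the next two lemmas do not depend on $M$.

\begin{lemma}\label{grows}
For every integer $t\ge1$ and real $\eps>0$, there are constants $\delta>0$ and $C$ such that, if $M$ has no independent flat of rank $t+1$, then
$$\bP(\pi_h<1-\delta)\ge1/t-\eps$$
for all but at most $C$ heights $h$.
\end{lemma}

\begin{proof}
We may assume that $\eps<1/t$. Let $n=\lfloor2/\eps\rfloor+1$ and $\delta=\eps/(8tn^{t+1})$. By Lemma~\ref{stable}, it suffices to prove the inequality for each $(t,\delta)$-stable height $h\le r-n$. Suppose that it fails for such an $h$, and sample $I$ and $J$ with $|I|=h$ and $|J|=n$.

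Form a digraph on $J$ with an arc from $x$ to $y$ whenever $\pi_I(x,y)<1-\delta$. The expected number of arcs is less than $(1/t-\eps)n^2$. By Markov's inequality, with probability at least $\eps/2$ there are fewer than $(1/t-\eps/2)n^2$ arcs.

There are at most $n^{t+1}$ pairs $(x,Y)$ with $x\in J$, $Y\subseteq J-x$ and $|Y|\le t$. Call such a pair {\em bad} if either $(I,x,Y)$ is not $\delta$-stable, or
\begin{equation}\label{badpair}
\pi_I(x,Y)\ge1-2t\delta\quad\text{and}\quad[x]_Y\ne\{x\}.
\end{equation}

\begin{claim}
For each choice of positions for $x$ and $Y$, the pair $(x,Y)$ is bad with probability at most $3t\delta$.
\end{claim}

\begin{proof}[Proof of claim.]
Since $h$ is $(t,\delta)$-stable, it suffices to show that~\eqref{badpair} has probability at most $2t\delta$. Condition on $I$, $Y$ and $T=[x]_{I\cup Y}$. As $2t\delta<\frac12$, at most one parallel class $P\subseteq T$ of $M\con I$ has $|P|\ge(1-2t\delta)|T|$, and~\eqref{badpair} requires that $P$ exists and contains $x$. By~\eqref{meet} and the simplicity of $M$, each parallel class of $M\con Y$ in $T$ contains at most one element of $P$. So at most $|T\setminus P|\le2t\delta|T|$ elements $x\in P$ have $[x]_Y\ne\{x\}$. The claim follows because $x$ is uniform on $T$.
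\end{proof}

Since $3t\delta n^{t+1}<\eps/2$, we can fix an outcome with no bad pair and with fewer than $(1/t-\eps/2)n^2$ arcs. We now use the random-ordering proof of the Caro-Wei bound; see~\cite{AS}. Let $d(x)$ be the out-degree of $x$. In a random ordering of $J$, the expected number of vertices that precede all of their out-neighbours is
$$\sum_{x\in J}\frac1{1+d(x)}\ge\frac{n^2}{n+\sum_xd(x)}>t.$$
So there are distinct $x_0,\ldots,x_t\in J$ with no arc from $x_j$ to $x_i$ when $i<j$. Let $Y_j=\{x_0,\ldots,x_{j-1}\}$. For each $j\le t$, stability and~\eqref{product} give
$$\pi_I(x_j,Y_j)\ge(1-2\delta)^t\ge1-2t\delta.$$
As $(x_j,Y_j)$ is not bad, it follows that $\cl(Y_{j+1})=\cl(Y_j)+x_j$. Therefore $Y_{t+1}$ is an independent flat of rank $t+1$, a contradiction.
\end{proof}

The next lemma is the main step. If $\pi_h$ often lies well between $1/q$ and $1$, then the parallel classes of a single element $x$ control all of the line minors of a large flat.

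\begin{lemma}\label{gap}
For all integers $q\ge2$ and $m\ge1$ and all $\delta,\eps\in(0,1)$, there is a constant $C$ such that, if $M|F$ has a $U_{2,q+1}$-minor for every rank-$m$ flat $F$ of $M$, then
$$\bP(1/q+\delta<\pi_h<1-\delta)\le\eps$$
for all but at most $C$ heights $h$.
\end{lemma}

\begin{proof}
Let
$$n=\left\lceil\frac{2m}{\eps}\right\rceil,\quad\gamma=\frac{\eps}{2\binom nm},\quad K=\left(\frac{q^m}{\delta}\right)^m,\quad\eta=\min\left(\frac{\gamma}{3K},\frac{\delta^2}{9q^3}\right).$$
By Lemma~\ref{stable}, it suffices to prove the inequality for each $(m,\eta)$-stable height $h\le r-n-1$. Suppose that it fails for such an $h$. Given $I$ and $x$, call an element $y\notin\cl(I+x)$ {\em medium} if $1/q+\delta<\pi_I(x,y)<1-\delta$.

If we sample $I$, $x$ and $J$ with $|I|=h$ and $|J|=n$, then the expected number of medium elements in $J$ exceeds $\eps n$. So, with probability at least $\eps/2$, there are at least $\eps n/2\ge m$ of them. Now sample $(I,x,Y)$ with $|I|=h$ and $|Y|=m$. By a union bound over the $m$-subsets of $J$, all elements of $Y$ are medium with probability at least $\gamma$. Call $(I,x,Y)$ {\em good} if it is $\eta$-stable and all elements of $Y$ are medium. This has probability at least $\gamma-\eta\ge\gamma/2$.

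\begin{claim}
There is a good triple $(I,x,Y)$ such that $(I,x,B)$ is $\eta$-stable for every basis $B$ of $\cl(Y)$.
\end{claim}

\begin{proof}[Proof of claim.]
Group the outcomes $(I,x,Y)$ according to $I$, $x$ and $F=\cl(Y)$. A group consists of the triples $(I,x,B)$ for all bases $B$ of $F$, and by $(*)$ these are equally likely.

Consider a group that contains a good triple $(I,x,Y)$. By~\eqref{product} and stability, $|[x]_{I\cup Y}|\le q^m|[x]_I|$. Since $M$ is simple,~\eqref{meet} shows that the sets $[x]_{I+u}\setminus[x]_I$, for $u\in F$, are pairwise disjoint subsets of $[x]_{I\cup Y}$. If $u$ is medium, then its set has more than $\delta|[x]_I|$ elements. Hence $F$ has at most $q^m/\delta$ medium elements, and the group has at most $K$ good triples.

If every such group also contained a triple that is not $\eta$-stable, then those triples would have total probability at least $\gamma/(2K)>\eta$. This contradicts the choice of $h$.
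\end{proof}

Fix a triple as in the claim, and let $F=\cl(Y)$. For each $u\in F$ there is some $y\in Y$ such that $(Y-y)+u$ is a basis of $F$. By definition, $\pi_{I\cup(Y-y)}(x,u)=\pi_{I\cup(Y-y)}(x,y)$, so the claim gives $|\pi_I(x,u)-\pi_I(x,y)|\le2\eta$. Now let $Z\subseteq F-u$ be any set with $Z+u$ independent. Using the claim again, and the fact that $3\eta\le\delta/2$, we get
$$1/q+\delta/2\le\pi_{I\cup Z}(x,u)\le1-\delta/2.$$
Write $\rho_Z(u)=1/\pi_{I\cup Z}(x,u)$. For any two such sets $Z$ and $Z'$, these bounds and stability give
\begin{equation}\label{rho}
1+\delta/2\le\rho_Z(u)\le q-\delta/2\quad\text{and}\quad|\rho_Z(u)-\rho_{Z'}(u)|\le2q^2\eta.
\end{equation}

By hypothesis, there are an independent set $Z\subseteq F$ and elements $u_0,\ldots,u_q\in F\setminus Z$ with $(M\con Z)|\{u_0,\ldots,u_q\}\cong U_{2,q+1}$. Let $I'=I\cup Z$. The set $T=[x]_{I'+u_0+u_j}$ is the same for all $j\in\{1,\ldots,q\}$, and hence so is the number $\sigma=\rho_{Z+u_0}(u_j)$. By~\eqref{meet}, the $q$ sets $[x]_{I'+u_j}\setminus[x]_{I'}$, for $j\ge1$, are pairwise disjoint subsets of $T\setminus[x]_{I'+u_0}$. Comparing sizes and dividing by $|[x]_{I'}|$ gives
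$$\sum_{j=1}^q(\rho_Z(u_j)-1)\le\rho_Z(u_0)(\sigma-1).$$
By~\eqref{rho}, it follows that $q(\sigma-1)-2q^3\eta\le(q-\delta/2)(\sigma-1)$. Since $\sigma-1\ge\delta/2$, we get $\delta^2/4\le2q^3\eta$, contrary to the choice of $\eta$.
\end{proof}

\section{Proof of the Main Theorem}

The lemmas in Section~2 will produce a large flat with no $U_{2,q+1}$-minor. We could finish by applying Ge's theorem to that flat. However, random bases also give a short direct reduction to Theorem~\ref{gkn}, and so a new proof of Ge's theorem. Like Geelen and Kroeker~\cite{GK}, we contract until the number of points in a flat stops increasing. We then use the following classical description of modular matroids; see~\cite[Sections~6.1 and~6.9]{Oxley}.

\begin{bvy}
Let $G$ be a simple matroid in which every line meets every hyperplane. Then each component of $G$ with rank at least four is a projective geometry over a finite field.
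\end{bvy}

\begin{lemma}\label{representable}
For all integers $q\ge2$ and $n\ge4$ there is an integer $m$ such that every simple matroid $M$ with rank at least $m$ and no $U_{2,q+1}$-minor has a rank-$n$ flat that is either independent or $\GF(q_0)$-representable for some prime power $q_0<q$.
\end{lemma}

\begin{proof}
Every rank-$j$ minor of $M$ has at most $q^j$ points. This follows by induction on $j$, since counting along the lines through one point gives at most $1+(q-1)q^{j-1}$ points.

For disjoint sets $I$ and $J$ with independent union, let $M_I(J)$ be the restriction of $M\con I$ to the flat spanned by $J$, and let $\nu_I(J)$ be its number of points. If $I_0\subseteq I$, then $M_{I_0}(J)$ is a restriction of $M_I(J)$, because its ground set is skew to $I\setminus I_0$ in $M\con I_0$. Let $f_j(h)=\bE[\nu_I(J)]$, where $I$ and $J$ are sampled with $|I|=h$ and $|J|=j$. Then $f_j$ is non-decreasing and takes values in $[0,q^j]$.

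Let $d=n^2$ and $s=3q^d$. Define $g_0=0$ and $g_{i+1}=g_i+3dq^{2+(g_i+d)d}$, and let $m=g_s+d$. There is some $i<s$ with $f_d(g_{i+1})-f_d(g_i)\le\frac13$. Let $g=g_i$ and $K=q^{(g+d)d}$. By dividing $[g_i,g_{i+1}]$ into $3q^2K$ intervals of length $d$, we find an integer $h\ge g$ with
\begin{equation}\label{plateau}
f_d(h)-f_d(g)\le\frac13\quad\text{and}\quad f_2(h+d)-f_2(h)\le\frac1{3K}.
\end{equation}

\begin{claim}
There are sets $I$ and $J$, with $|J|=d$, such that every line of $\si(M_I(J))$ meets every hyperplane.
\end{claim}

\begin{proof}[Proof of claim.]
Sample $I_0$, $I_1$, $x$, $y$ and $Z$ with $|I_0|=g$, $|I_1|=h-g$ and $|Z|=d-2$. Let $I=I_0\cup I_1$ and $J=Z\cup\{x,y\}$. Call an outcome {\em bad} if $\nu_{I\cup Z}(\{x,y\})>\nu_I(\{x,y\})$. By~\eqref{plateau}, this has probability at most $1/(3K)$.

Group the outcomes according to $I_0$, $I_1$ and $\cl(I_0\cup J)$. The members of a group correspond to the ways of choosing a basis of $M_{I_0}(J)$ and naming two of its elements $x$ and $y$. Since $|\cl(I_0\cup J)|\le q^{g+d}$, there are at most $K$ members, and by $(*)$ they are equally likely. So the groups that contain a bad outcome have total probability at most $\frac13$. By~\eqref{plateau}, the event $\nu_{I_0}(J)<\nu_I(J)$ also has probability at most $\frac13$. We can therefore fix an outcome with $\nu_{I_0}(J)=\nu_I(J)$ whose group contains no bad outcome.

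Every point of $M_I(J)$ now contains an element of $M_{I_0}(J)$, so we may take $G=\si(M_I(J))$ to be a restriction of $M_{I_0}(J)$. Let $H$ be a hyperplane of $G$, and let $L$ be a line of $G$ not contained in $H$. Choose distinct $x',y'\in L$, and extend them to a basis of $G$ by a set $Z'\subseteq H$. The corresponding member of our group is not bad, so $G\con Z'$ has exactly $|L|$ points. That is, exactly $|L|$ hyperplanes of $G$ contain $Z'$. The hyperplanes $\cl_G(Z'+u)$, for $u\in L$, are distinct, so $H$ is one of them. Thus $H$ meets $L$.
\end{proof}

The matroid $G=\si(M_I(J))$ given by the claim has rank $n^2$, so it has at least $n$ components or has a component of rank at least $n$. By the Birkhoff-Veblen-Young Theorem, $G$ has a rank-$n$ flat $F$ such that $G|F$ is free or is isomorphic to some $\PG(n-1,q_0)$. In the latter case $q_0<q$, as $M$ has no $U_{2,q+1}$-minor. Let $X$ be a basis of $F$. Then $M|\cl_M(X)=M_\emptyset(X)$ is a simple restriction of $M_I(X)$, and hence is isomorphic to a restriction of $G|F$. So $\cl_M(X)$ is the required flat.
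\end{proof}

It remains to put the pieces together.

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume that $\eps<1/t$. Let $k'=\max(k,t+1)$. Choose $n\ge\max(4,k')$ so large that Theorem~\ref{gkn}, with $k'$ in place of $k$, applies in rank $n$ over every field of order less than $q$. Let $m$ be given by Lemma~\ref{representable}.

Let $M$ be a simple matroid of rank $r\ge2$ that satisfies neither (i) nor (ii). Suppose that some rank-$m$ flat of $M$ has no $U_{2,q+1}$-minor. By Lemma~\ref{representable} and Theorem~\ref{gkn}, that flat contains a rank-$k'$ flat that is independent or is a projective or affine geometry over a field of order less than $q$. A subflat of rank $t+1$ or $k$ then gives (i) or (ii). Hence every rank-$m$ flat of $M$ has a $U_{2,q+1}$-minor.

Let $\delta$ be given by Lemma~\ref{grows} with $\eps/4$ in place of $\eps$. The conclusion of that lemma is preserved when $\delta$ is decreased, so we may assume that $1/q+\delta\le q^{-1+\eps/4}$. Apply Lemma~\ref{gap} with this $\delta$, again with $\eps/4$ in place of $\eps$. The two lemmas give a constant $C$, depending only on $q$, $k$, $t$ and $\eps$, such that
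$$\bP(\pi_h\le1/q+\delta)\ge1/t-\eps/2$$
for all but at most $C$ heights $h$. At each height where this holds,
$$\bE\left[\log_q\min(q,1/\pi_h)\right]\ge(1/t-\eps/2)(1-\eps/4)\ge1/t-3\eps/4,$$
and at the other heights this expectation is non-negative. By Lemma~\ref{cover}, for every $a\ge1$,
$$a+\log_q\tau_a(M)\ge(r-1-C)(1/t-3\eps/4).$$
If $r>4(C+1)/\eps$, then the right side exceeds $(1/t-\eps)r$, and so $\tau_a(M)>q^{(1/t-\eps)r-a}$. Thus any integer $N>4(C+1)/\eps$ has the required property.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} N. Alon and J. H. Spencer, {\em The Probabilistic Method}, fourth edition, Wiley, 2016.

\bibitem{BDSS} A. Bhattacharyya, Z. Dvir, S. Saraf and A. Shpilka, Tight lower bounds for linear 2-query LCCs over finite fields, {\em Combinatorica} 36 (2016), 1--36.

\bibitem{Gallai} T. Gallai, Solution to problem 4065, {\em Amer. Math. Monthly} 51 (1944), 169--171.

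\bibitem{Ge} W. Ge, Unavoidable flats in matroids excluding a uniform minor, arXiv:2610.41096, 2026.

\bibitem{GKa} J. Geelen and K. Kabell, The Erd\H{o}s-P\'osa property for matroid circuits, {\em J. Combin. Theory Ser. B} 99 (2009), 407--419.

\bibitem{GK} J. Geelen and M. E. Kroeker, Unavoidable flats in matroids representable over prime fields, arXiv:2309.15185, 2023.

\bibitem{GKN} J. Geelen, M. E. Kroeker and P. Nelson, Unavoidable flats in $\GF(q)$-representable matroids, arXiv:2610.22135, 2026.

\bibitem{GN} J. Geelen and P. Nelson, The structure of matroids with a spanning clique or projective geometry, arXiv:1602.05132, 2016.

\bibitem{GLR} R. L. Graham, K. Leeb and B. L. Rothschild, Ramsey's theorem for a class of categories, {\em Adv. Math.} 8 (1972), 417--433.

\bibitem{HJ} A. W. Hales and R. I. Jewett, Regularity and positional games, {\em Trans. Amer. Math. Soc.} 106 (1963), 222--229.

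\bibitem{Kroeker} M. E. Kroeker, {\em Some Sylvester-Gallai-Type Theorems for Higher-Dimensional Flats}, Ph.D. thesis, University of Waterloo, 2025.

\bibitem{NN} P. Nelson and S. Norin, The smallest matroids with no large independent flat, arXiv:1909.02045, 2019.

\bibitem{Oxley} J. Oxley, {\em Matroid Theory}, second edition, Oxford University Press, 2011.

\end{thebibliography}

\end{document}
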